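\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\cv}{{\bf c}}
\newcommand{\dv}{{\bf d}}
\newcommand{\ev}{{\bf e}}
\newcommand{\cd}{\cv\dv}
\newcommand{\Rrr}{{\mathbb R}}
\newcommand{\fbar}{\overline{f}}
\newcommand{\VV}{{\cal V}}
\newcommand{\WW}{{\cal W}}
\newcommand{\KK}{{\cal K}}
\newcommand{\HH}{{\cal H}}
\DeclareMathOperator{\link}{link}

\begin{document}

\title{The flag vector problem for Whitney stratified manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every compact manifold with boundary, in every dimension, we determine
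exactly which polynomials are $\cd$-indexes of Whitney stratifications of
the boundary. In particular, when the boundary has dimension $n$, all linear
inequalities among the Euler flag numbers follow from $n$ explicit ones.
This answers a question of Ehrenborg, Goresky and Readdy.
For manifold arrangements we prove that every linear inequality comes from
the links of the zero-dimensional strata. As consequences,
($i$) we list all the inequalities in dimensions at most four, and
($ii$) we show that the problem in codimension one is equivalent to the
problem for zonotopes.
\end{abstract}

\section{Introduction}

The flag vector problem for a class of spaces asks which vectors of
incidence numbers occur in the class. Steinitz solved it for
$3$-dimensional polytopes, and the $g$-theorem solves it for simplicial
polytopes~\cite{Billera_Lee,Stanley_g}. A weaker version asks only for the
linear inequalities. Billera and Hetyei found these for graded
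posets~\cite{Billera_Hetyei}. For regular cell decompositions of spheres
they say that the $\cd$-index is nonnegative, by work of Stanley and
Karu~\cite{Karu,Stanley}. For polytopes and zonotopes large families of
inequalities have been
found~\cite{BER_oriented,Ehrenborg_lifting,Ehrenborg_zonotopes,Kalai}.
See~\cite{Bayer} for a survey.

Ehrenborg, Goresky and Readdy~\cite{EGR} extended flag enumeration to
Whitney stratified manifolds by weighting each chain of strata with a
product of Euler characteristics. They proved that the resulting flag
vector has a $\cd$-index and gave examples with negative coefficients.
They asked which linear inequalities survive in this setting.
Ehrenborg and Readdy~\cite{ER} then computed the $\cd$-index of the
stratification induced by a manifold arrangement. They posed the same
question for this smaller class and suggested beginning with arrangements
of codimension one.

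In this paper we solve the flag vector problem for Whitney stratified
manifolds in its strong form. Let $\fbar_{S}$ be the Euler flag number of
the chains of strata whose set of dimensions is~$S$.

\begin{theorem}
Let $M$ be a compact manifold with non-empty boundary of dimension
$n \geq 1$. An integer vector $(\fbar_{S})_{S \subseteq \{0,\ldots,n\}}$
is the Euler flag vector of a Whitney stratification of $\partial M$ if and
only if
\begin{itemize}
\item[(i)]
it satisfies the generalized Dehn--Sommerville relations and
$\fbar_{\emptyset} = \chi(M)$,
\item[(ii)]
$\fbar_{\{0,1,\ldots,m\}} \geq 0$ for all $0 \leq m \leq n$, and
\item[(iii)]
if $\fbar_{\{0,1,\ldots,m\}} = 0$ then $\fbar_{S} = 0$ for all
$S \supseteq \{0,1,\ldots,m\}$.
\end{itemize}
\label{theorem_introduction}
\end{theorem}

The dimension of the space of flag vectors grows like a Fibonacci number,
yet only $n$ inequalities are needed. The manifold enters only through
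its dimension and its Euler characteristic.

In Section~\ref{section_preliminaries} we review Euler flag enumeration.
In Section~\ref{section_operator} we study an operator $\Lambda$ which sums
the $\cd$-indexes of the links of the zero-dimensional strata.
Section~\ref{section_constructions} contains the geometric constructions.
Surfaces of genus two let us move in both directions along the kernel
of~$\Lambda$, and unbounded pieces meeting at infinity let us do so while
prescribing the number of points.
Theorem~\ref{theorem_introduction} is proved in
Section~\ref{section_characterization}.

We turn to manifold arrangements in Section~\ref{section_arrangements}.
Theorem~\ref{theorem_local} shows that the global topology imposes no
linear inequality beyond those inherited from the linear arrangements at
the points. In Section~\ref{section_explicit} we deduce the complete list
of inequalities in dimensions at most four, and we also treat arrangements
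inducing regular subdivisions of a sphere of any dimension.
For general manifold arrangements of dimension five or more, and for
codimension one arrangements of dimension four or more, our result is a
reduction to the linear case and not an explicit list.
We comment on these cases in the concluding remarks.

\section{Preliminaries}
\label{section_preliminaries}

All manifolds are smooth. Let $M$ be a compact manifold with non-empty
boundary of dimension~$n$, and let $\Omega$ be a Whitney stratification of
$\partial M$. We take strata to be connected. The connected components of
the pieces of a Whitney regular partition satisfy the condition of the
frontier~\cite[Chapter~II]{Gibson}, and passing to components does not change
the sums below.

For a stratum $x$, intersect a normal slice to $x$ with a small sphere
centered on $x$. The result is a sphere of dimension $n - \dim(x) - 1$ with
an induced Whitney stratification $L_{x}$, called the {\em link} of $x$.
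The part of this sphere lying in a stratum $y > x$ is $\link_{y}(x)$.
Up to stratified homeomorphism these spaces do not depend on the choices
made~\cite{Goresky_MacPherson}.

For a non-empty set $S = \{s_{1} < \cdots < s_{k}\} \subseteq \{0,\ldots,n\}$
the {\em Euler flag number} is
\begin{equation}
\fbar_{S} = \sum \chi(x_{1}) \cdot \chi(\link_{x_{2}}(x_{1})) \cdots
\chi(\link_{x_{k}}(x_{k-1})) ,
\label{equation_flag}
\end{equation}
where the sum is over all chains of strata $x_{1} < \cdots < x_{k}$ with
$\dim(x_{i}) = s_{i}$. Set $\fbar_{\emptyset} = \chi(M)$.
Note that we index by dimension rather than by rank. We abbreviate
$\fbar_{\{0,1\}}$ as $\fbar_{01}$, and so on.

Let $\av$ and $\bv$ be non-commuting variables and let $\ev = \av - \bv$.
Let $v_{S} = v_{0} v_{1} \cdots v_{n}$, where $v_{i} = \bv$ for $i \in S$ and
$v_{i} = \ev$ otherwise. Define
$$ \Psi(\Omega) = \sum_{S} \fbar_{S} \cdot v_{S} . $$
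When $\Omega$ stratifies a sphere, $M$ is understood to be a ball.
The empty sphere has $\Psi = 1$.
The variables $\cv = \av + \bv$ and $\dv = \av\bv + \bv\av$ satisfy
\begin{equation}
\cv = \ev + 2\bv , \qquad
\dv = \ev\bv + \bv\cv = \bv\ev + \cv\bv , \qquad
\ev^{2} = \cv^{2} - 2\dv .
\label{equation_cd}
\end{equation}
From~\cite[Theorems~4.2 and~6.10]{EGR} we have the following result.

\begin{theorem}[Ehrenborg--Goresky--Readdy]
The polynomial $\Psi(\Omega)$ is a $\cd$-polynomial with integer
coefficients, homogeneous of degree $n+1$.
\label{theorem_EGR}
\end{theorem}

This polynomial is the {\em $\cd$-index} of $\Omega$.
An integer vector $(\fbar_{S})$ satisfies the generalized
Dehn--Sommerville relations exactly when $\sum_{S} \fbar_{S} \cdot v_{S}$
is a $\cd$-polynomial with integer
coefficients~\cite{Bayer_Billera,Bayer_Klapper,EGR}.
All polynomials below are homogeneous.
For a $\cd$-polynomial $u$ of degree $k$, let $\varepsilon(u)$ be the
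coefficient of $\cv^{k}$. By~\eqref{equation_cd} this is also the
coefficient of $\ev^{k}$ when $u$ is expanded in $\ev$ and $\bv$.
Thus $\varepsilon(\Psi(\Omega)) = \chi(M)$.

\begin{lemma}
The $\cd$-index satisfies
$$ \Psi(\Omega) = \chi(M) \cdot \ev^{n+1}
+ \sum_{x} \chi(x) \cdot \ev^{\dim(x)} \cdot \bv \cdot \Psi(L_{x}) , $$
where $x$ ranges over the strata of $\Omega$.
\label{lemma_recursion}
\end{lemma}
\begin{proof}
Grouping chains by their smallest stratum gives this identity with
$\Psi(L_{x})$ replaced by the polynomial $R(x)$ defined recursively by
$$ R(x) = \ev^{n - \dim(x)}
+ \sum_{y > x} \chi(\link_{y}(x)) \cdot \ev^{\dim(y) - \dim(x) - 1}
\cdot \bv \cdot R(y) . $$
We show $R(x) = \Psi(L_{x})$ for all stratifications at once, by induction
on the codimension of $x$. The strata of $L_{x}$ are the components $z$ of
the sets $\link_{y}(x)$. Since the link sphere is transverse to $y$, a
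normal slice to $z$ in this sphere is a normal slice to $y$ in
$\partial M$. Hence $L_{z} = L_{y}$, and by induction $R(z) = R(y)$.
The displayed formula for $R(x)$ is now the expansion of $\Psi(L_{x})$ by
smallest strata.
\end{proof}

The stratification of $\partial M$ into its connected components has the
$\cd$-index
$$ \tau(M) = \chi(M) \cdot \ev^{n+1} + \chi(\partial M) \cdot \ev^{n}\bv . $$
For the sphere $S^{n}$ we write $\tau_{n}$. Observe that
$\tau_{0} = \cv$, $\tau_{1} = \ev^{2}$ and
$\tau_{n+2} = \ev^{2} \cdot \tau_{n}$.

The next lemma allows us to ignore the open strata.

\begin{lemma}
A $\cd$-polynomial $\sum_{S} \fbar_{S} \cdot v_{S}$ of degree $n+1$ is
determined by the coefficients $\fbar_{S}$ with $n \notin S$.
\label{lemma_proper}
\end{lemma}
\begin{proof}
Write the polynomial as $u \cdot \cv + w \cdot \dv$.
By~\eqref{equation_cd} its terms ending in $\ev$ sum to
$(u + w\bv) \cdot \ev$. Suppose $u + w\bv = 0$. Exchanging $\av$ and $\bv$
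fixes $u$ and $w$, so also $u + w\av = 0$. Hence $w = 0$ and $u = 0$.
The statement follows by linearity.
\end{proof}

\section{The operator $\Lambda$}
\label{section_operator}

A polynomial $u$ of positive degree in $\ev$ and $\bv$ can be written
uniquely as $u = \ev \cdot u' + \bv \cdot \Lambda(u)$.
By~\eqref{equation_cd} the linear operator $\Lambda$ acts on
$\cd$-polynomials by
\begin{equation}
\Lambda(\cv \cdot w) = 2 \cdot w
\qquad \text{ and } \qquad
\Lambda(\dv \cdot w) = \cv \cdot w .
\label{equation_Lambda}
\end{equation}
Lemma~\ref{lemma_recursion} gives its geometric meaning:
\begin{equation}
\Lambda(\Psi(\Omega)) = \sum_{p} \Psi(L_{p}) ,
\label{equation_links}
\end{equation}
where $p$ ranges over the zero-dimensional strata.
In particular, $\Lambda(\tau(M)) = 0$ for $n \geq 1$.

\begin{lemma}
Let $u$ be a $\cd$-polynomial of degree at least $2$ with integer
coefficients.
\begin{itemize}
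\item[(a)]
We have $\Lambda(u) = 0$ if and only if $u = \ev^{2} \cdot A$ for a
$\cd$-polynomial $A$ with integer coefficients. In this case
$\varepsilon(A) = \varepsilon(u)$.
\item[(b)]
All coefficients of $\Lambda^{2}(u)$ are even.
\end{itemize}
Statement (a) also holds with real coefficients.
\label{lemma_kernel}
\end{lemma}
\begin{proof}
For $u = \cv \cdot u_{1} + \dv \cdot u_{2}$ we have
$\Lambda(u) = 2 u_{1} + \cv \cdot u_{2}$. This vanishes exactly when
$u_{2} = -2A$ and $u_{1} = \cv \cdot A$ for some $A$.
Moreover, $\Lambda^{2}(u) = 2 \Lambda(u_{1}) + 2 u_{2}$.
\end{proof}

\begin{definition}
A $\cd$-polynomial $u$ of degree $n+1$ with integer coefficients is
{\em admissible} if for each $1 \leq m \leq n+1$ either $\Lambda^{m}(u) = 0$
or $\varepsilon(\Lambda^{m}(u)) > 0$.
\end{definition}

For $u = \sum_{S} \fbar_{S} \cdot v_{S}$, the coefficients of
$\Lambda^{m+1}(u)$ in the variables $\ev$ and $\bv$ are the numbers
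$\fbar_{S}$ with $S \supseteq \{0,\ldots,m\}$, and
\begin{equation}
\varepsilon(\Lambda^{m+1}(u)) = \fbar_{\{0,\ldots,m\}} .
\label{equation_initial}
\end{equation}
Hence admissibility is equivalent to conditions (ii) and (iii) of
Theorem~\ref{theorem_introduction}.

\begin{proposition}
The $\cd$-index of a Whitney stratification is admissible.
\label{proposition_necessary}
\end{proposition}
\begin{proof}
If $x < y$ are strata of consecutive dimensions then $\link_{y}(x)$ is a
non-empty finite set. Thus every chain with dimensions $0,1,\ldots,m$
contributes a positive number to~\eqref{equation_flag}. If
$\fbar_{\{0,\ldots,m\}} = 0$ there is no such chain, and so there is no
chain whose set of dimensions contains $\{0,\ldots,m\}$.
\end{proof}

\begin{lemma}
Let $A$ be a $\cd$-polynomial of degree $m+1 \geq 1$ with integer
coefficients and $\varepsilon(A) = 0$. Then there are admissible
polynomials $u_{1}$ and $u_{2}$ with
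$\varepsilon(u_{1}) = \varepsilon(u_{2}) = 1$ such that
$$ A = (u_{1} - \tau_{m}) - 2 \cdot (u_{2} - \tau_{m}) . $$
\label{lemma_difference}
\end{lemma}
\begin{proof}
For $m = 0$ we have $A = 0$, and we take $u_{1} = u_{2} = \cv$.
For $m \geq 1$ let
$$ u_{1} = \tau_{m} + A + 2t \cdot (\cv^{m+1} - \tau_{m})
\qquad \text{ and } \qquad
u_{2} = \tau_{m} + t \cdot (\cv^{m+1} - \tau_{m}) . $$
Since $\varepsilon(\Lambda^{j}(\cv^{m+1} - \tau_{m})) = 2^{j}$ for
$1 \leq j \leq m+1$, both are admissible when the integer $t$ is large.
\end{proof}

\section{Constructions}
\label{section_constructions}

Let $n \geq 1$. A {\em pattern} in $\Rrr^{n}$ is a closed semialgebraic set
$X$ of dimension less than $n$, together with a Whitney stratification of
$X$ into finitely many semialgebraic manifolds.
Identify $S^{n}$ with $\Rrr^{n} \cup \{\infty\}$ by stereographic
projection. Let $\Omega^{\bullet}(X)$ consist of the strata of $X$, the
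components of $\Rrr^{n} - X$, and the point $\infty$.
This is a Whitney stratification of $S^{n}$. Indeed, for semialgebraic
strata $x < y$ the set where Whitney's conditions fail has smaller
dimension than $x$, so it is empty when $x$ is a point;
see~\cite[Section~9.7]{BCR}. The link $L_{\infty}$ is the stratification
induced on a large sphere in $\Rrr^{n}$. Define
$$ \delta(X) = \Psi(\Omega^{\bullet}(X)) - \Psi(\Omega^{\bullet}(\emptyset)) . $$

When $X$ is compact we may instead place it in a coordinate ball of
$\partial M$, and take the components of its complement as the open strata.
This stratification has the $\cd$-index
\begin{equation}
\tau(M) + \delta(X) .
\label{equation_ball}
\end{equation}
To see this, use Lemma~\ref{lemma_proper}: for non-empty $S$ with
$n \notin S$, the coefficient of $v_{S}$ in both polynomials is the
sum~\eqref{equation_flag} over the chains of strata of $X$.
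Conversely, let $Z$ be a semialgebraic Whitney stratification of $S^{n}$.
Stereographic projection from a point in an open stratum turns the other
strata into a compact pattern $K(Z)$ with
\begin{equation}
\delta(K(Z)) = \Psi(Z) - \tau_{n} .
\label{equation_K}
\end{equation}

\begin{lemma}
Let $X_{1}, \ldots, X_{k}$ be patterns in $\Rrr^{n}$, where $n \geq 2$.
Then there is a pattern $X$ with
$\delta(X) = \delta(X_{1}) + \cdots + \delta(X_{k})$.
If all the $X_{i}$ are compact then so is $X$.
\label{lemma_sum}
\end{lemma}
\begin{proof}
The limiting directions of $X_{i}$ at infinity form the frontier of $X_{i}$
in the radial compactification of $\Rrr^{n}$. This is a closed subset of
$S^{n-1}$ of dimension less than $n-1$~\cite[Section~2.8]{BCR}.
Choose a small closed spherical cap $C_{i}$ disjoint from it.
The cone over $C_{i}$ meets $X_{i}$ in a bounded set, so a translate of
this cone along its axis misses $X_{i}$. After translating $X_{i}$, we may
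assume that it misses the closed cone over $C_{i}$, including the origin.

Choose pairwise disjoint closed caps $U_{1}, \ldots, U_{k}$ in $S^{n-1}$.
Let $g_{i}$ be a M\"obius transformation of $S^{n-1}$ mapping the
complement of $C_{i}$ into $U_{i}$. The map
$q \longmapsto |q| \cdot g_{i}(q/|q|)$ is a semialgebraic diffeomorphism of
$\Rrr^{n} - \{0\}$ which preserves every sphere centered at the origin.
It carries $X_{i}$ to a pattern $X_{i}'$ with diffeomorphic strata and links,
including the links at $\infty$.

The patterns $X_{i}'$ are pairwise disjoint. Let $X$ be their union.
Apart from the chain consisting of $\infty$ alone, every non-empty chain of
non-open strata of $\Omega^{\bullet}(X)$ belongs to exactly one of the
$\Omega^{\bullet}(X_{i}')$, and it has the same weight there.
The identity follows from Lemma~\ref{lemma_proper}.
\end{proof}

We call $X$ the {\em sum} of the patterns $X_{i}$.

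For a semialgebraic Whitney stratification $Z$ of $S^{m}$, where
$m \geq 0$, let $C(Z)$ be the pattern in $\Rrr^{m+1}$ whose strata are the
origin and the cones, with apex removed, over the non-open strata of $Z$.
Let $J(Z)$ be the stratification of the unit sphere $S^{m+2}$ induced by
$\Rrr^{2} \times C(Z)$. In other words, $J(Z)$ is the join of a circle
with $Z$. Its strata are the circle, which has Euler characteristic zero,
and for each stratum $z$ of $Z$ the product of an open disc with $z$, which
has link~$L_{z}$. Lemma~\ref{lemma_recursion} yields
\begin{equation}
\Psi(J(Z)) = \ev^{2} \cdot \Psi(Z) .
\label{equation_join}
\end{equation}
This is an instance of Stanley's product formula~\cite{Stanley}, in the
form given in~\cite[Section~5]{EGR}.

\begin{proposition}
Let $n \geq 2$. The following identities hold for patterns $X$ in
$\Rrr^{n}$.
\begin{itemize}
\item[(a)]
If $X$ is a point then $\Lambda(\delta(X)) = \tau_{n-1}$.
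\item[(b)]
If $X = \Rrr \times C(Z)$, where $Z$ stratifies $S^{n-2}$, then
$\varepsilon(\Lambda(\delta(X))) = 0$ and
$\Lambda^{2}(\delta(X)) = 2 \cdot \Psi(Z)$.
\item[(c)]
If $n \geq 3$ and $X = \Rrr^{2} \times C(Z)$, where $Z$ stratifies
$S^{n-3}$, then $\Lambda(\delta(X)) = \ev^{2} \cdot (\Psi(Z) - \tau_{n-3})$.
\item[(d)]
If $X = \Rrr \times K$, where $K$ is a compact pattern in $\Rrr^{n-1}$,
then $\Lambda(\delta(X)) = 2 \cdot \delta(K)$.
\end{itemize}
\label{proposition_blocks}
\end{proposition}
\begin{proof}
Statement (a) is immediate from~\eqref{equation_links}.
In the other three cases $X$ has no zero-dimensional strata, so
$\Lambda(\delta(X)) = \Psi(L_{\infty}) - \tau_{n-1}$.
In (b) the link $L_{\infty}$ is the suspension of $Z$. It has exactly two
zero-dimensional strata, each with link $Z$. Now
apply~\eqref{equation_links} again and use $\Lambda(\tau_{n-1}) = 0$.
In (c) the link is $J(Z)$, and we use~\eqref{equation_join} together with
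$\tau_{n-1} = \ev^{2} \cdot \tau_{n-3}$.
In (d) a large sphere meets $X$ in two disjoint diffeomorphic copies of $K$,
so $\Psi(L_{\infty}) = \tau_{n-1} + 2 \cdot \delta(K)$ by
Lemma~\ref{lemma_proper}.
\end{proof}

The last construction supplies negative signs.
Let $\Sigma_{g}$ be a smooth semialgebraic closed surface of genus $g$ in
$\Rrr^{3}$. For $n \geq 3$ a tubular neighborhood of $\Sigma_{g}$ in
$\Rrr^{n}$ is semialgebraically diffeomorphic to
$\Sigma_{g} \times \Rrr^{n-2}$. Hence for a compact pattern $K$ in
$\Rrr^{n-2}$ we may view $\Sigma_{g} \times K$ as a compact pattern in
$\Rrr^{n}$.

\begin{lemma}
For a compact pattern $K$ in $\Rrr^{n-2}$ we have
$\delta(\Sigma_{g} \times K) = (2-2g) \cdot \ev^{2} \cdot \delta(K)$.
\label{lemma_surface}
\end{lemma}
\begin{proof}
Taking the product with $\Sigma_{g}$ raises the dimension of each stratum
by two and multiplies its Euler characteristic by $2-2g$. It does not
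change the links. Thus the two sides have the same coefficient of $v_{S}$
whenever $n \notin S$, and Lemma~\ref{lemma_proper} applies.
\end{proof}

\section{The characterization}
\label{section_characterization}

We can now prove Theorem~\ref{theorem_introduction}, which we restate in
terms of the $\cd$-index.

\begin{theorem}
Let $M$ be a compact manifold with non-empty boundary of dimension
$n \geq 1$. A $\cd$-polynomial $u$ of degree $n+1$ is the $\cd$-index of a
Whitney stratification of $\partial M$ if and only if $u$ is admissible and
$\varepsilon(u) = \chi(M)$. When $M$ is a ball, the stratification can be
chosen semialgebraic.
\label{theorem_main}
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{proposition_necessary}.
For sufficiency it is enough to treat the ball. Indeed, the polynomials $u$
and $u' = u - \tau(M) + \tau_{n}$ have the same image under $\Lambda$, so
$u'$ is admissible, and $\varepsilon(u') = 1$. If $u' = \Psi(Z)$ for a
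semialgebraic $Z$, then placing $K(Z)$ in $\partial M$ realizes $u$,
by~\eqref{equation_ball} and~\eqref{equation_K}.

We treat the spheres $S^{n}$ by induction on $n \geq 0$. All stratifications
in the rest of the proof are semialgebraic. For $n = 0$ the only candidate
is $\cv = \tau_{0}$. For $n = 1$ write $u = \cv^{2} + (p-2) \cdot \dv$. Then
$\Lambda(u) = p \cdot \cv$, so $p \geq 0$, and $u$ is the $\cd$-index of a
circle with $p$ marked points. Now let $n \geq 2$ and assume the result for
all spheres of smaller dimension.

\vspace{2 mm}
{\em Step 1: The kernel of $\Lambda$.}
Let $2 \leq m \leq n$, and let $A$ be a $\cd$-polynomial of degree $m-1$
with integer coefficients and $\varepsilon(A) = 0$. We claim that
$\ev^{2} \cdot A = \delta(X)$ for a compact pattern $X$ in~$\Rrr^{m}$.

For $m = 2$ we have $A = 0$, and we take $X$ to be empty. For $m \geq 3$,
Lemma~\ref{lemma_difference} and the induction hypothesis give
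stratifications $Z_{1}$ and $Z_{2}$ of $S^{m-2}$ with
$$ A = (\Psi(Z_{1}) - \tau_{m-2}) - 2 \cdot (\Psi(Z_{2}) - \tau_{m-2}) . $$
Let $X$ be the sum of $K(J(Z_{1}))$ and $\Sigma_{2} \times K(Z_{2})$.
The claim follows from equations~\eqref{equation_K}
and~\eqref{equation_join} and Lemma~\ref{lemma_surface}.

If $\Lambda(u) = 0$ then $u - \tau_{n} = \ev^{2} \cdot A$ with
$\varepsilon(A) = 0$ by Lemma~\ref{lemma_kernel}, so the claim
and~\eqref{equation_ball} realize $u$. We may therefore assume
$p = \varepsilon(\Lambda(u)) \geq 1$.

\vspace{2 mm}
{\em Step 2: Matching $p$ and $\Lambda^{2}(u)$.}
By Lemma~\ref{lemma_kernel} we have $\Lambda^{2}(u) = 2B$, where $B$ has
degree $n-1$ and integer coefficients. Let $q = \varepsilon(B)$.
By admissibility either $B = 0$ or $q \geq 1$. In the second case the
polynomial $B - (q-1) \cdot \tau_{n-2}$ is admissible. For $n = 2$ it equals
$\cv$, and for $n \geq 3$ its image under $\Lambda^{j}$ is
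$\Lambda^{j+2}(u)/2$ for all $j \geq 1$.
By induction it is the $\cd$-index of a stratification of $S^{n-2}$.
In both cases we obtain stratifications $Z_{1}, \ldots, Z_{q}$ of $S^{n-2}$
with
$$ B = \Psi(Z_{1}) + \cdots + \Psi(Z_{q}) . $$
Let $X_{1}$ be the sum of the patterns $\Rrr \times C(Z_{i})$ and of $p-1$
points, and let $u_{1} = \Psi(\Omega^{\bullet}(X_{1}))$.
Since $\Lambda(\Psi(\Omega^{\bullet}(\emptyset))) = \tau_{n-1}$ and
$\Lambda(\tau_{n-1}) = 0$, parts (a) and (b) of
Proposition~\ref{proposition_blocks} give
$$ \varepsilon(\Lambda(u_{1})) = p
\qquad \text{ and } \qquad
\Lambda^{2}(u_{1}) = \Lambda^{2}(u) . $$

\vspace{2 mm}
{\em Step 3: Matching $\Lambda(u)$.}
By Step 2 and Lemma~\ref{lemma_kernel} we have
$\Lambda(u - u_{1}) = \ev^{2} \cdot A$, where $A$ has degree $n-2$, integer
coefficients and $\varepsilon(A) = 0$. If $n \leq 3$ then $A = 0$, and we
set $X_{2} = X_{1}$. If $n \geq 4$, use Lemma~\ref{lemma_difference} and the
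induction hypothesis to write
$$ A = (\Psi(Z) - \tau_{n-3}) + 2A' , $$
where $Z$ stratifies $S^{n-3}$ and $A'$ has integer coefficients with
$\varepsilon(A') = 0$. Step 1 with $m = n-1$ gives a compact pattern $K$ in
$\Rrr^{n-1}$ with $\delta(K) = \ev^{2} \cdot A'$. Let $X_{2}$ be the sum of
$X_{1}$, $\Rrr^{2} \times C(Z)$ and $\Rrr \times K$.
By parts (c) and (d) of Proposition~\ref{proposition_blocks}, in either case
the polynomial $u_{2} = \Psi(\Omega^{\bullet}(X_{2}))$ satisfies
$\Lambda(u_{2}) = \Lambda(u)$.

\vspace{2 mm}
{\em Step 4: Matching $u$.}
The difference $u - u_{2}$ lies in the kernels of both $\Lambda$ and
$\varepsilon$. By Lemma~\ref{lemma_kernel} and Step 1 it equals $\delta(X)$
for a compact pattern $X$. The sum $X_{3}$ of $X_{2}$ and $X$ satisfies
$\Psi(\Omega^{\bullet}(X_{3})) = u$, completing the induction.
\end{proof}

The next corollary answers the question raised in~\cite{EGR}.

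\begin{corollary}
The closed convex hull of the $\cd$-indexes of the Whitney stratifications
of $\partial M$ is cut out of the affine space $\varepsilon = \chi(M)$ by the
$n$ inequalities
\begin{equation}
\fbar_{0} \geq 0 , \quad
\fbar_{01} \geq 0 , \quad \ldots , \quad
\fbar_{\{0,1,\ldots,n-1\}} \geq 0 .
\label{equation_inequalities}
\end{equation}
None of these is redundant.
\label{corollary_cone}
\end{corollary}
\begin{proof}
Let $D$ be the cone defined by $\varepsilon = 0$
and~\eqref{equation_inequalities}, so that the polyhedron in the statement
is $\tau(M) + D$. For $1 \leq j \leq n$, the functional
$\fbar_{\{0,\ldots,m\}}$ evaluated on $\cv^{j} \cdot \tau_{n-j} - \tau_{n}$
is $2^{m+1}$ when $m < j$ and is zero when $j \leq m \leq n-1$.
Hence the $n$ functionals are linearly independent on the space
$\varepsilon = 0$. So no inequality is redundant, and $D$ has interior
points in this space.

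Let $w$ be an interior point of $D$ with integer coefficients.
Since $\fbar_{\{0,\ldots,n\}} = 2 \cdot \fbar_{\{0,\ldots,n-1\}}$ on
$\cd$-polynomials, $\tau(M) + t \cdot w$ is admissible for every integer
$t \geq 0$. By Theorem~\ref{theorem_main} the convex hull contains the ray
from $\tau(M)$ in the direction $w$. These rays are dense in $\tau(M) + D$.
\end{proof}

Number the positions in a $\cd$-monomial of degree $n+1$ from $0$ to $n$,
with each $\dv$ occupying two positions. Let $k(w)$ be the number of $\dv$'s
in the monomial $w$, and let $[w]\Psi$ be its coefficient in $\Psi$.
By~\eqref{equation_Lambda} and~\eqref{equation_initial}, the inequality
$\fbar_{\{0,\ldots,m\}} \geq 0$ reads
\begin{equation}
\sum_{w} 2^{-k(w)} \cdot [w]\Psi \geq 0 ,
\label{equation_cd_form}
\end{equation}
where $w$ ranges over the monomials in which every $\dv$ begins at a
position at most $m$.

\begin{corollary}
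Every coefficient of the $\cd$-index, other than those of $\cv^{n+1}$ and
$\dv\cv^{n-1}$, is unbounded below on the Whitney stratifications of
$\partial M$.
\end{corollary}
\begin{proof}
By Corollary~\ref{corollary_cone}, a functional that is bounded below is a
multiple of $\varepsilon$ plus a nonnegative combination of the
sums~\eqref{equation_cd_form}. Each of these sums contains the coefficient
of $\dv\cv^{n-1}$ with a positive weight.
\end{proof}

\begin{example}
{\rm
Consider
$u = \cv^{4} + \alpha \cdot \dv\cv^{2} + \beta \cdot \cv\dv\cv
+ \gamma \cdot \cv^{2}\dv + \eta \cdot \dv^{2}$ with integer coefficients.
Then
\begin{align*}
\Lambda(u) & = (2+\alpha) \cdot \cv^{3} + 2\beta \cdot \dv\cv
+ (2\gamma + \eta) \cdot \cv\dv , \\
\Lambda^{2}(u) & = 2(2+\alpha+\beta) \cdot \cv^{2}
+ 2(2\gamma+\eta) \cdot \dv , \\
\Lambda^{3}(u) & = 2(4 + 2\alpha + 2\beta + 2\gamma + \eta) \cdot \cv .
\end{align*}
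Thus $u$ is the $\cd$-index of a Whitney stratification of $S^{3}$ exactly
when each of these three polynomials is zero or has a positive first
coefficient. For instance, $\cv^{4} + t \cdot (\cv^{2}\dv - 2\dv^{2})$ occurs
for every integer $t$.
}
\end{example}

\section{Manifold arrangements}
\label{section_arrangements}

Following~\cite{ER}, a {\em manifold arrangement} in $\partial M$ is a finite
collection of closed submanifolds of positive codimension which near each
point is diffeomorphic to an arrangement of linear subspaces. Members may
contain one another. The arrangement induces a Whitney stratification of
$\partial M$~\cite[Proposition~7.1]{ER}, whose $\cd$-index we call the
$\cd$-index of the arrangement.

Let $\VV$ be an arrangement of proper linear subspaces of $\Rrr^{n}$, where
the zero subspace is allowed. Let $\Psi(\VV)$ be the $\cd$-index of the
induced stratification of $S^{n-1}$. This polynomial has degree $n$, and it
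is computed from the intersection lattice in~\cite[Theorem~8.1]{ER}.
Call $\VV$ {\em essential} if its members intersect in the origin.
Let $\KK_{n}$ be the closed convex cone generated by the polynomials
$\Psi(\VV)$ of the essential subspace arrangements in $\Rrr^{n}$.
Let $\HH_{n}$ be the closed convex cone generated by those of the essential
hyperplane arrangements. Reversing all monomials turns $\HH_{n}$ into the
closed cone generated by the $\cd$-indexes of $n$-dimensional zonotopes.

We will use the following result from~\cite{BER_span}.

\begin{theorem}[Billera--Ehrenborg--Readdy]
The polynomials $\Psi(\VV)$ of the essential hyperplane arrangements in
$\Rrr^{m}$ affinely span the set of real $\cd$-polynomials of degree $m$ with
$\varepsilon = 1$.
\label{theorem_BER}
\end{theorem}

\begin{theorem}
Let $M$ be a compact manifold with non-empty boundary of dimension
$n \geq 1$. The closed convex hull of the $\cd$-indexes of the manifold
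arrangements in $\partial M$ is
$$ \{ u \: : \: \varepsilon(u) = \chi(M) , \; \Lambda(u) \in \KK_{n} \} , $$
where $u$ ranges over real $\cd$-polynomials of degree $n+1$.
For arrangements of submanifolds of codimension one, the same statement
holds with $\HH_{n}$ in place of $\KK_{n}$.
\label{theorem_local}
\end{theorem}
\begin{proof}
The local arrangement at a zero-dimensional stratum is essential.
Hence one inclusion follows from~\eqref{equation_links}.

For the other inclusion, consider the polynomials $\delta(X)$, where $X$ is
a compact semialgebraic manifold arrangement in $\Rrr^{n}$, viewed as a
pattern. They include zero, and they are closed under addition since we can
take disjoint translates. Hence their closed convex hull is a cone $D$
contained in the space $\varepsilon = 0$. By~\eqref{equation_ball} the closed
convex hull in the theorem contains $\tau(M) + D$.

We first claim that $D$ contains the subspace
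$N = \ker(\varepsilon) \cap \ker(\Lambda)$. By Lemma~\ref{lemma_kernel} this
subspace consists of the products $\ev^{2} \cdot A$ with $A$ of degree $n-1$
and $\varepsilon(A) = 0$. It is zero for $n \leq 2$. Let $n \geq 3$, and let
$\WW$ be an essential hyperplane arrangement in $\Rrr^{n-1}$. Intersect
$\WW$ with $S^{n-2}$ and project stereographically from a point in a
region. This gives a compact codimension one arrangement $K$ in
$\Rrr^{n-2}$. The products $\Sigma_{0} \times K$ and $\Sigma_{2} \times K$ are
codimension one manifold arrangements in $\Rrr^{n}$. By
Lemma~\ref{lemma_surface} they show that
$$ \pm 2 \cdot \ev^{2} \cdot (\Psi(\WW) - \tau_{n-2}) \in D . $$
These polynomials span $N$ by Theorem~\ref{theorem_BER}, proving the claim.

Next let $\VV$ be an essential subspace arrangement in $\Rrr^{n}$.
The subspaces $V \times \Rrr$, for $V \in \VV$, cut out a manifold
arrangement in $S^{n}$. Its only zero-dimensional strata are the two poles,
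and the local arrangement at each pole is $\VV$. Stereographic projection
gives a compact arrangement $X$ in $\Rrr^{n}$ with
$\Lambda(\delta(X)) = 2 \cdot \Psi(\VV)$.

Since $D$ is a closed cone containing $N$, the image $\Lambda(D)$ is closed,
and $D$ is the full inverse image of $\Lambda(D)$ in the space
$\varepsilon = 0$. By the previous paragraph $\Lambda(D)$ contains
$\KK_{n}$. As $\Lambda(\tau(M)) = 0$, the other inclusion follows.

When $\VV$ is a hyperplane arrangement, every arrangement used above has
codimension one. This proves the second statement.
\end{proof}

\begin{corollary}
A linear inequality $h(\Psi) \geq \gamma$ holds for all codimension one
manifold arrangements in $\partial M$ if and only if
$h = h' \circ \Lambda + \lambda \cdot \varepsilon$, where
$\lambda \cdot \chi(M) \geq \gamma$ and $h'(\Psi(\VV)) \geq 0$ for every
essential hyperplane arrangement $\VV$ in $\Rrr^{n}$.
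\label{corollary_zonotopes}
\end{corollary}
\begin{proof}
The condition is sufficient by~\eqref{equation_links}.
Conversely, a functional $h$ that is bounded below vanishes on the subspace
$N$ of the previous proof, so it has the form
$h' \circ \Lambda + \lambda \cdot \varepsilon$.
It is nonnegative on the cone $D$, so $h'$ is nonnegative on $\HH_{n}$.
Evaluating at $\tau(M)$ gives $\lambda \cdot \chi(M) \geq \gamma$.
\end{proof}

Thus the linear inequalities for codimension one arrangements in any one
$n$-dimensional boundary determine those for $n$-dimensional zonotopes, and
conversely.

\section{Explicit inequalities for arrangements}
\label{section_explicit}

\subsection{Dimensions at most four}

\begin{theorem}
For $n \leq 3$ the $\cd$-indexes of the manifold arrangements in
$\partial M$ have the same closed convex hull as those of all Whitney
stratifications. For $n = 4$ their closed convex hull is cut out of the
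space $\varepsilon = \chi(M)$ by the five irredundant inequalities
$$ \fbar_{0} \geq 0 , \quad
\fbar_{01} \geq 0 , \quad
\fbar_{012} \geq 0 , \quad
\fbar_{0123} \geq 0 , \quad
\fbar_{01} + \fbar_{03} \geq 0 . $$
\label{theorem_four}
\end{theorem}
\begin{proof}
All the flag numbers involved have $0 \in S$, so they are linear functions
of $\Lambda(\Psi)$. By Theorem~\ref{theorem_local} it remains to determine
$\KK_{n}$. For an essential subspace arrangement $\VV$, let $N_{S}$ be the
number of chains in its intersection lattice whose set of dimensions is
$S$. A point with local arrangement $\VV$ contributes $1$, $2N_{1}$,
$4N_{12}$ and $8N_{123}$ to $\fbar_{0}$, $\fbar_{01}$, $\fbar_{012}$ and
$\fbar_{0123}$, respectively.

Let $n = 4$. A hyperplane of $\VV$ meets the unit sphere in a $2$-sphere.
Suppose this hyperplane contains $i$ lines and $j$ line-plane chains of the
intersection lattice. Then the $2$-sphere contains $2i$ vertices and $2j$
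open arcs, so its two-dimensional strata have total Euler characteristic
$2 - 2i + 2j$. Summing over the hyperplanes, the point contributes
$2 \cdot (N_{3} - N_{13} + N_{123})$ to $\fbar_{03}$. Its contribution to
$\fbar_{01} + \fbar_{03}$ is therefore $2y$, where
$$ y = N_{1} + N_{3} - N_{13} + N_{123} . $$

Consider a line of the intersection lattice lying in $k$ hyperplanes of
$\VV$. If $k \geq 2$, each of these hyperplanes meets another one in a plane
containing the line. Hence the line begins at least $k$ of the chains
counted by $N_{123}$. If $k \leq 1$, the line contributes at most one to
$N_{13}$. We conclude that $N_{13} \leq N_{1} + N_{123}$, so $y \geq 0$.

The following arrangements, each taken together with the zero subspace,
give the indicated vectors for $t \geq 2$.
\begin{center}
\begin{tabular}{l|l}
arrangement & $(1, N_{1}, N_{12}, N_{123}, y)$ \\ \hline
no other subspace & $(1,0,0,0,0)$ \\
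a hyperplane and $t$ lines in it & $(1,t,0,0,1)$ \\
$t$ planes through a common line & $(1,1,t,0,1)$ \\
$t$ hyperplanes through a common plane, and $t$ lines in this plane
& $(1,t,t,t^{2},2t)$ \\
$t$ hyperplanes through a common plane & $(1,0,0,0,t)$
\end{tabular}
\end{center}
After scaling, these vectors converge to the five unit vectors as
$t \rightarrow \infty$. The space of $\cd$-polynomials of degree $4$ has
dimension five. Hence the five functionals are coordinates on it, and
$\KK_{4}$ is their nonnegative orthant.

For $n \leq 3$ the space of $\cd$-polynomials of degree $n$ has dimension
$n$. The same argument applies to the first $n$ of the functionals
$1$, $N_{1}$, $N_{12}$. Use the zero subspace alone, together with $t$ lines
when $n \geq 2$, and together with $t$ planes through a line when $n = 3$.
\end{proof}

\begin{example}
{\rm
The last inequality fails for Whitney stratifications.
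The pattern $X = \Rrr \times \Sigma_{2}$ in $\Rrr^{4}$ gives a stratification
$\Omega^{\bullet}(X)$ of $S^{4}$ with $\fbar_{01} = 0$ and $\fbar_{03} = -4$.
}
\end{example}

In codimension one the corresponding statement for $n = 3$ comes from the
classical inequalities for arrangements of great circles. The last
inequality below is Melchior's inequality~\cite{Melchior} summed over the
points.

\begin{proposition}
For $n = 3$ the closed convex hull of the $\cd$-indexes of the codimension
one manifold arrangements in $\partial M$ is cut out of the space
$\varepsilon = \chi(M)$ by
$$ \fbar_{0} \geq 0 , \qquad
\fbar_{02} \geq 2\fbar_{01} , \qquad
3\fbar_{01} - \fbar_{02} \geq 6\fbar_{0} . $$
\end{proposition}
\begin{proof}
A point whose link has $V$ vertices and $E$ edges contributes $1$, $V$ and
$E$ to $\fbar_{0}$, $\fbar_{01}$ and $\fbar_{02}$. In an essential
arrangement of great circles every vertex has degree at least four and
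every region has at least three sides. Hence the vector
$(1, \, E - 2V, \, 3V - E - 6)$ is nonnegative.
For the three coordinate planes it is $(1,0,0)$.
For $t$ planes through a line together with one further plane not containing
that line, it is $(1, 2t-4, 0)$.
For $t$ generic planes it is $(1, 0, t(t-1) - 6)$.
So $\HH_{3}$ is the nonnegative orthant in these coordinates, and
Theorem~\ref{theorem_local} applies.
\end{proof}

\subsection{Regular subdivisions of the sphere}

Stanley used joins of polygons to show that nonnegativity of the
$\cd$-index would be the only linear constraint on regular cell
decompositions of spheres~\cite{Stanley}, and Karu proved the
nonnegativity~\cite{Karu}. We observe that such joins are induced by
arrangements.

\begin{proposition}
Consider the manifold arrangements in $S^{n}$ that induce a regular cell
decomposition. The closed convex hull of their $\cd$-indexes consists of
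all real $\cd$-polynomials of degree $n+1$ with $\varepsilon = 1$ and
nonnegative coefficients.
\end{proposition}
\begin{proof}
One inclusion is Karu's theorem. For the other, fix a complete flag
$V_{0} \subset V_{1} \subset \cdots \subset V_{n+1}$ in $\Rrr^{n+1}$. The
arrangement $\{V_{1}, \ldots, V_{n}\}$ induces a regular decomposition of
$S^{n}$ with $\cd$-index $\cv^{n+1}$; see~\cite[Section~8]{ER}.
Let $w$ be a monomial with $k \geq 1$ occurrences of $\dv$. For each $\dv$
occupying positions $j$ and $j+1$, add $t \geq 1$ further subspaces of
dimension $j+1$ between $V_{j}$ and $V_{j+2}$. The induced decomposition is
an iterated join with a copy of $S^{0}$ for each $\cv$ and a $(2t+2)$-gon
for each $\dv$. It is regular. By Stanley's product formula its $\cd$-index
$\Psi_{t}$ is obtained from $w$ by replacing each $\dv$ with
$\cv^{2} + 2t \cdot \dv$. Since $(\Psi_{t} - \cv^{n+1})/(2t)^{k}$ tends
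to~$w$, the closed convex hull contains the ray from $\cv^{n+1}$ in the
direction $w$.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{theorem_local}, what remains of the linear inequality
problem for manifold arrangements is to describe the cones $\KK_{n}$ for
$n \geq 5$ and $\HH_{n}$ for $n \geq 4$. We have not done this, and our
results say nothing about the unimodality of $f$-vectors of zonotopes
mentioned in~\cite{ER}.

The cone $\KK_{5}$ already involves incidence geometry. Take $\ell$ lines in
the complex projective plane, not all concurrent, with $s$ intersection
points and $I$ incidences between these points and the lines. Intersect the
corresponding arrangement in ${\mathbb C}^{3}$ with a generic real
hyperplane. This gives an essential arrangement of three-dimensional
subspaces of $\Rrr^{5}$. A point with this local arrangement contributes $2s$
to $\fbar_{01}$ and $2 \cdot (\ell - I)$ to $\fbar_{03}$. The ratio
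$(\ell - I)/s$ is the Harbourne index of the line arrangement, studied in
connection with the bounded negativity conjecture~\cite{Bauer}.
What is the infimum of this ratio over all real arrangements of
three-dimensional subspaces of $\Rrr^{5}$ that meet pairwise in lines?

Finally, the $\cd$-index of a manifold arrangement satisfies congruences: the
coefficient of a monomial with $k \geq 1$ occurrences of $\dv$ is divisible by
$2^{k-1}$~\cite[Section~7]{ER}. Theorem~\ref{theorem_main} shows that no
congruences hold for semialgebraic stratifications. It would be interesting
to have an exact characterization for the stratifications whose skeleta are
real algebraic sets.

\end{document}
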